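\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capacity}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Flexible laminations and logarithmic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a lamination of the circle is induced by a conformal map of the disk whenever it is trivial outside a set of zero logarithmic capacity. This proves a conjecture of Gupta, which is the case in which the multiple points themselves have zero capacity. We also show that the condition is necessary and sufficient for the lamination to be flexible, meaning that the conformal maps inducing it are dense among all conformal maps of the disk.
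\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a conformal map of $\D$ into the Riemann sphere $\C_\infty$ that extends continuously to $\overline{\D}$. Write $x\sim y$ when $x,y\in\Sone$ and $f(x)=f(y)$. This equivalence relation is closed as a subset of $\Sone\times\Sone$, and it is \emph{flat}: different classes have disjoint convex hulls. Any closed flat equivalence relation on $\Sone$ is called a \emph{lamination}. A map $f$ that induces a given lamination in this way is a \emph{solution}, and a lamination that has a solution is \emph{conformal}. Deciding which laminations are conformal is the branched version of the conformal welding problem. The set $f(\Sone)$ may now be an arc, a dendrite, or a tree-like union of Jordan curves.

A point is \emph{multiple} if its class contains another point, and \emph{simple} otherwise. We say that a lamination is \emph{log-singular} if there is a Borel set $E\subset\Sone$ of zero logarithmic capacity such that
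\begin{equation}\label{eq:logsingular}
x\sim y \text{ and } x\neq y\quad\Longrightarrow\quad x\in E \text{ or } y\in E.
\end{equation}
We say that it is \emph{flexible} if every conformal map $\D\to\C_\infty$ is a locally uniform limit of solutions. In this paper we prove the following.

\begin{theorem}\label{theorem:main}
A lamination is flexible if and only if it is log-singular. In particular, every log-singular lamination is conformal.
\end{theorem}

The terminology comes from Bishop \cite{BishopFlexible, BishopWelding}, who proved that a circle homeomorphism is the welding of a flexible Jordan curve exactly when it maps the complement of a set of zero capacity to a set of zero capacity. Rodriguez \cite{Rodriguez} recently sharpened Bishop's construction and obtained such curves in every Hausdorff dimension between $1$ and $2$. Both works glue two disks along a homeomorphism, so there is no branching.

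Conformal laminations of small capacity were studied in the theses of Leung \cite{Leung} and Gupta \cite{Gupta}. Gupta solved the problem for laminations that identify the endpoints of the gaps of a Cantor set, and for unions of such laminations, and proposed the following.

\begin{conjecture}[\cite{Gupta}]\label{conjecture:gupta}
If the set of multiple points of a lamination has zero logarithmic capacity, then the lamination is conformal.
\end{conjecture}

We know of no earlier proof of this conjecture. (We have not had access to the full text of the two theses, and we use none of their results.) A related theorem of Bishop \cite{BishopInterpolation} interpolates homeomorphisms by conformal maps on compact sets of zero capacity. In a different regime, Lin and Rohde \cite{LinRohde} weld dendrites under conditions of quasisymmetric type.

Theorem \ref{theorem:main} gives Conjecture \ref{conjecture:gupta} in a sharp form.

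\begin{corollary}\label{corollary:gupta}
Let $E\subset\Sone$ be a Borel set. Every lamination whose multiple points lie in $E$ is conformal if and only if $\capacity(E)=0$.
\end{corollary}

It also gives a complete answer when there are only countably many nontrivial classes.

\begin{corollary}\label{corollary:countable}
A lamination with countably many nontrivial classes is conformal if and only if each class has zero capacity.
\end{corollary}

Condition \eqref{eq:logsingular} is much weaker than the hypothesis of Conjecture \ref{conjecture:gupta}. It allows one arbitrary point in each class, so the multiple points can have full measure. In fact it holds for a generic parametrization of any lamination that does not collapse an arc.

\begin{corollary}\label{corollary:generic}
Suppose that no class of a lamination contains an arc. Then its image under $h$ is flexible, and hence conformal, for a residual set of orientation-preserving circle homeomorphisms $h$.
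\end{corollary}

We do not address the characterization of the conformal laminations that are not flexible.

\subsection{Outline of the paper}

We use the mechanism of \cite{Rodriguez}, which builds on \cite{BishopWelding}. A boundary set of small capacity can be stretched to the far end of a very long rectangle. That rectangle can be laid along a shape of our choice at an arbitrarily small cost in dilatation. After infinitely many such steps, the measurable Riemann mapping theorem removes the accumulated dilatation.

In those papers the two sides to be glued face each other across an annulus, and each step makes the annulus thinner. For a lamination there is no such annulus. Moreover, stretching a set brings some equivalent points together, but it pulls apart the close pairs that lie next to it. We handle this by cutting the complement of the image into independent \emph{cells}, and by an induction on the number of certain crosscuts, called \emph{walls}, in each cell. The aim of shrinking the cells to points is in the spirit of the decomposition theory of Moore and Bing \cite{Daverman}.

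In \textbf{Section \ref{section:prelim}} we collect the preliminaries and show that a lamination has many places where it can be cut. In \textbf{Section \ref{section:F}} we construct the map $F$ that stretches a set of small capacity. In \textbf{Section \ref{section:shapes}} we construct the map $\Psi$ that gives a half-strip a prescribed shape. In \textbf{Section \ref{section:cells}} we define cells and use $\Psi\circ F$ to perform two operations on them, pushing and cutting. In \textbf{Section \ref{section:shrinking}} we carry out the induction on walls, which is the main new step. In \textbf{Section \ref{section:proof}} we prove Theorem \ref{theorem:main}, and in \textbf{Section \ref{section:corollaries}} its corollaries.

\subsection*{Notation}
$\Hp$ is the upper half-plane and $\D^+=\D\cap\Hp$. A \emph{Jordan region} is the closure of a bounded Jordan domain. Conformal maps are injective and may have a pole. We write $K(f)$ for the maximal dilatation of a quasiconformal map $f$.

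\section{Preliminaries}\label{section:prelim}

\subsection{Logarithmic capacity}

We use the following standard facts. For (i)--(iii) see \cite[Chapters 3 and 5]{Ransford}, for (iv) see \cite[Theorem 9.19]{Pommerenke}, and for (v) see \cite[Section 2.3]{AdamsHedberg}.

\begin{proposition}\label{proposition:capacity}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A bounded Borel set $E$ has open neighborhoods whose capacity is arbitrarily close to $\capacity(E)$.
\item The function $1/\log(2/\capacity(\cdot))$ is countably subadditive on Borel subsets of $\Sone$.
\item If $A\subset\R$ is a finite union of nondegenerate compact intervals, then the logarithmic potential of its equilibrium measure equals $\log(1/\capacity(A))$ everywhere on $A$.
\item \textup{(Beurling)} A conformal map of $\D$ cannot have the same radial limit at all points of a set of positive capacity.
\item If $v_n$ are continuous on $\overline\D$ and $v_n\to0$ in $W^{1,2}(\D)$, then a subsequence tends to $0$ on $\Sone$ outside a Borel set of zero capacity.
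\end{enumerate}
\end{proposition}

\subsection{Quasiconformal mappings}

If $f\colon\D\to\C_\infty$ is a $K$-quasiconformal embedding, the measurable Riemann mapping theorem gives a $K$-quasiconformal homeomorphism $H$ of $\C_\infty$, fixing $0,1,\infty$, such that $H\circ f$ is conformal. The family of all normalized $K$-quasiconformal homeomorphisms is compact, and it shrinks to the identity as $K\to1$. See \cite{Ahlfors}.

\subsection{Jordan regions and walls}

Consider a finite family of pairwise disjoint crosscuts of a Jordan region $B$. Their endpoints are also required to be distinct. The closures of the complementary components are called \emph{pieces}. They are Jordan regions, and they are the vertices of a tree whose edges are the crosscuts. By the Schoenflies theorem there is a homeomorphism $\Lambda\colon\overline\D\to B$ under which all the crosscuts correspond to straight chords.

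\begin{definition}
Let $\tau$ be $\re$ or $\im$, and let $\eps>0$. A finite family of disjoint crosscuts of $B$ is a \emph{system of walls} for $(\tau,\eps)$ if $\diam\tau(P)<\eps$ for each of its pieces $P$.
\end{definition}

A homeomorphism that is uniformly close enough to the identity carries a system of walls to a system of walls. Such homeomorphisms will come from Rad\'o's theorem \cite[Theorem 2.11]{Pommerenke}: if Jordan curves converge uniformly, as parametrized curves, to a Jordan curve, then the normalized Riemann maps converge uniformly on $\overline\D$.

\begin{lemma}\label{lemma:walls}
Let $B$ be a Jordan region and let $\tau$ be $\re$ or $\im$.
\begin{enumerate}[label=(\roman*)]
\item For every $\eps>0$, $B$ has a system of walls for $(\tau,\eps)$.
\item Let $\Gamma\subset B$ be a continuum and $T$ an open interval containing $\tau(\Gamma)$. There are finitely many disjoint crosscuts, missing $\Gamma$, such that the piece $Y$ containing $\Gamma$ satisfies $\tau(Y)\subset T$.
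\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon\overline\D\to B$ be a Riemann map. For $t$ close to $1$, the map $g(z)\mapsto g(tz)$ is a homeomorphism, close to the identity, from $B$ onto a region $B_t$ with analytic boundary. All but finitely many of the lines $\{\tau=c\}$ meet $B_t$ in a finite union of disjoint crosscuts. For (i), cut $B_t$ along such lines spaced less than $\eps/2$ apart. For (ii), use two lines with $c\in T$, one on each side of $\tau(\Gamma)$. Then pull the crosscuts back to $B$.
\end{proof}

\subsection{Laminations}

Fix a lamination. The \emph{hull} of a class is its Euclidean convex hull. The union $Z$ of all the hulls is compact, because the relation is closed. A component $G$ of $\overline\D\setminus Z$ is a \emph{gap}. As usual, a gap is an open convex set, and its boundary consists of the set $\overline G\cap\Sone$ of its \emph{vertices} together with countably many \emph{edges}. Each edge is a chord that joins two equivalent points.

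Two edges of $G$ cannot share an endpoint, since the triangle they span would lie in a hull and would meet $G$. Hence the vertices form a perfect set. A vertex $v$ that is not an endpoint of an edge is approached by vertices from both sides. Every chord from $v$ then meets $G$, so $v$ is a simple point and is not a vertex of any other gap. We conclude that every open arc containing a vertex of $G$ contains uncountably many simple vertices of $G$.

\begin{definition}
A \emph{cutting set} is either a class with exactly two points, or a finite set of at least three simple vertices of one gap. A \emph{cutting family} is a finite family of cutting sets with disjoint convex hulls. Its \emph{faces} are the closures of the components of the complement of these convex hulls in $\overline\D$.
\end{definition}

Each face is the convex hull of its intersection with $\Sone$. A class that does not meet the cutting sets lies in exactly one face.

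\begin{lemma}[Separation]\label{lemma:separation}
Let $C,C'\subset\Sone$ be compact sets such that no class meets both. Then there is a cutting family such that no face meets both $C$ and $C'$. The cutting sets can be chosen to avoid any given finite set.
\end{lemma}

\begin{proof}
Let $x\in C$ and $y\in C'$. We first find a cutting set $S$, avoiding the given finite set, such that $x$ and $y$ lie in different components of $\Sone\setminus S$. Let $\sigma$ be the chord from $x$ to $y$.

If $\sigma$ meets a gap, then the gap has vertices strictly on both sides of $\sigma$. We take two simple vertices on one side and one on the other.

Otherwise $\sigma$ is partitioned into its intersections with the hulls. These are closed sets, and there are at least two of them. By Sierpi\'nski's theorem, an interval is not the union of countably many, and at least two, disjoint nonempty closed sets. So uncountably many hulls meet $\sigma$. Only countably many hulls have interior. Hence uncountably many two-point classes cross $\sigma$, and we take one of them.

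The set $S$ also separates all pairs near $(x,y)$. By compactness, finitely many cutting sets separate all pairs in $C\times C'$. Finally, replace the sets that belong to the same gap by their union. This makes the convex hulls disjoint.
\end{proof}

We also speak of laminations of a Jordan curve, by identifying it with $\Sone$ through any homeomorphism.

\section{Construction of $F$}\label{section:F}

The following map is a local version of the slit maps in \cite[Proposition 9.15]{Pommerenke}, \cite{BishopWelding} and \cite[Section 3]{Rodriguez}. It is important that the open set $V$ is chosen before the compact set $R$.

\begin{proposition}[Construction of $F$]\label{proposition:F}
Let $\eta,L>0$ and let $E\subset(-1,1)$ be a Borel set of zero capacity.
\begin{enumerate}[label=(\roman*)]
\item There is an open set $V$, with $E\subset V\subset(-1,1)$, such that for every compact $R\subset V$ there is an embedding $F$ of $\overline\Hp$ for which $F([-1,1])$ is the graph of a nonpositive function on $[-1,1]$, and $\im F\leq-L$ on $R$.
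\item There is an embedding $F$ of $\overline\Hp\setminus\{0\}$ such that $\im F(z)\to-\infty$ as $z\to0$. On each of $[-1,0)$ and $(0,1]$, the function $\re F$ is increasing and $\im F$ is monotone and nonpositive.
\end{enumerate}
In both cases $F$ is smooth with positive Jacobian, satisfies $K(F)\leq1+\eta$, is the identity outside a compact subset of $\D$, and maps $\D^+$ into $\D^+\cup\big((-1,1)\times(-\infty,0]\big)$.
\end{proposition}

\begin{proof}
Cover $(-1,1)$ by open intervals $J_j$, $j\geq1$, with closures in $(-1,1)$. Take smooth functions $\chi_j\colon\C\to[0,1]$ with compact support in $\D$ and with $\chi_j=1$ near $\overline{J_j}$. Given positive measures $\mu_j$ on $J_j$, all but finitely many of them zero, define
\[
g_j(z)=i\int\log\frac{z-t}{2}\,d\mu_j(t),\qquad F(z)=z+\sum_j\chi_j(z)g_j(z),
\]
with the argument in $[0,\pi]$. Then $\im g_j\leq0$ on $\overline{\D^+}$, and on $\Hp$ we have
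\[
\re g_j'(z)=\int\frac{\im z}{|z-t|^2}\,d\mu_j(t)\geq0.
\]
Fix a small $\theta>0$. The support of $\nabla\chi_j$ is at positive distance from $J_j$. So there are numbers $m_j>0$ such that $\sum|\nabla\chi_j||g_j|\leq\theta$ whenever each $\mu_j$ has mass at most $m_j$. For such measures, $\re F_z\geq1-\theta$ and $|F_{\bar z}|\leq\theta$. If $\theta$ is small, the Jacobian is therefore positive and $K(F)\leq1+\eta$. Integrating along segments gives
\begin{equation}\label{eq:monotone}
\re\big[(F(z)-F(w))\,\overline{(z-w)}\big]\geq(1-2\theta)|z-w|^2.
\end{equation}
Thus $F$ is an embedding, and $\re F$ is strictly increasing on $\R$.

For (i), choose an open set $V_j$ with $E\cap J_j\subset V_j\subset J_j$ and $m_j\log(1/\capacity(V_j))\geq L$. Put $V=\bigcup V_j$. A compact set $R\subset V$ is a finite union of compact sets $R_j\subset V_j$. Enclose $R_j$ in the interior of a finite union of compact intervals in $V_j$. Let $\mu_j$ be the equilibrium measure of this union, multiplied by $m_j$ and convolved with a smooth bump of very small support. By Proposition \ref{proposition:capacity}(iii), $\im g_j\leq-L$ on $R_j$. Hence $\im F\leq-L$ on $R$. Since the measures have smooth densities, $F$ is smooth on $\overline\Hp$.

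For (ii), use a single measure, a small point mass $m$ at $0$, and a radial nonincreasing cutoff $\chi$. On $\R\setminus\{0\}$ we get $\im F(x)=m\chi(x)\log(|x|/2)$, which has the required properties.

In both cases $F$ is proper, so $F(\Hp)$ is the domain bounded by the boundary values of $F$ that contains $\Hp\setminus\D$. This gives the last assertion.
\end{proof}

\section{Shapes}\label{section:shapes}

In \cite[Section 4]{Rodriguez} a long rectangle is embedded conformally with a chosen shape, and the embedding is joined to a given map with little dilatation. We only need shapes that are thin tubes, and for these there is an explicit formula.

\begin{proposition}[Construction of $\Psi$]\label{proposition:shape}
For every $\eta>0$ there is $c\in(0,1)$ with the following property. Let $0<a\leq c\delta$, and let $g$ be a smooth embedding of $Q=[-a,a]\times[-\delta,\delta]$ with positive Jacobian and dilatation at most $K$. Let $\gamma\colon[0,\ell]\to\C$, $\ell>\delta$, be a smooth embedded arc with $\gamma(s)=g(-is)$ for $s\leq\delta$ and $\gamma(s)\notin g(Q)$ for $s>\delta$.

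Then for every $\kappa>0$ there are a smooth embedding $\Psi$ of $[-a,a]\times(-\infty,a]$, with positive Jacobian and $K(\Psi)\leq(1+\eta)K$, and a homeomorphism $s\colon[0,\infty)\to[0,\ell)$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\Psi(z)=g(z)$ if $\im z\geq0$;
\item $\Psi(x-it)\in g\big([-a,a]\times\{-s(t)\}\big)$ if $s(t)\leq\delta/4$;
\item $|\Psi(x-it)-\gamma(s(t))|\leq\kappa\,(\ell-s(t))$ if $s(t)\geq\delta/4$.
\end{enumerate}
\end{proposition}

We call the image of the lower half-strip the \emph{tube} along $\gamma$. By (iii), it ends in a point at $\gamma(\ell)$.

\begin{proof}
Choose a smooth vector field $\nu$ along $\gamma$, with $\nu(s)=g_x(-is)$ for $s\leq3\delta/4$, such that the real-linear map sending $1$ to $\nu(s)$ and $-i$ to $\gamma'(s)$ preserves orientation and has dilatation at most $K$. To do this, multiply the Beltrami coefficient of $g$ at $-is$ by a cutoff that vanishes before $s=\delta$. This coefficient and $\gamma'(s)$ determine the linear map.

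Let $G(x-is)$ be equal to $g(x-is)$ for $s\leq\delta/2$ and to $\gamma(s)+x\nu(s)$ for $s\geq3\delta/4$. In between, take a convex combination of the two with weights depending smoothly on $s$. The two expressions agree to first order on the axis $x=0$. Hence, for all small $\omega_0>0$, the map $G$ is an embedding with dilatation at most $(1+\eta)^{1/2}K$ on
\[
\big([-a,a]\times[-\delta/4,a]\big)\cup\big([-\omega_0,\omega_0]\times[-\ell,-\delta/4]\big).
\]

Take a smooth function $\omega\colon[0,\ell]\to[0,a]$ that is equal to $a$ near $0$, is positive on $[0,\ell)$, and satisfies $|\omega'|\leq8c$ everywhere and $\omega(s)\leq\omega_0(\ell-s)/\ell$ for $s\geq\delta/4$. Let $s(t)$ be the inverse of the function
\[
t(s)=\int_0^s\frac{a}{\omega(u)}\,du,
\]
which maps $[0,\ell)$ onto $[0,\infty)$. For $t\geq0$ put $\Phi(x-it)=x\,\omega(s(t))/a-is(t)$. This is the identity for small $t$, and we extend it by the identity to $t<0$. We have
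\[
\partial_x\Phi=\frac{\omega}{a},\qquad\partial_t\Phi=\frac{\omega}{a}\Big(\frac{x\,\omega'}{a}-i\Big),
\]
so $K(\Phi)\leq(1+\eta)^{1/2}$ if $c$ is small. The map $\Psi=G\circ\Phi$ has the stated properties once $\omega_0$ is small enough.
\end{proof}

\section{Cells}\label{section:cells}

In this section and the next we fix a log-singular lamination, a set $E$ as in \eqref{eq:logsingular}, and a radius $r<1$.

\begin{definition}\label{definition:configuration}
A \emph{configuration} $(f,N,\B)$ consists of a continuous map $f\colon\overline\D\to\C_\infty$, a finite set $N\subset\Sone$ of \emph{nodes} that is a union of classes, and a finite family $\B$ of Jordan regions, called \emph{cells}, such that:
\begin{enumerate}[label=(C\arabic*)]
\item $f$ is a quasiconformal embedding on $\D$, and $f(0)=\infty$. The cells are disjoint from $f(\D)$ and they cover $f(\Sone)$.
\item For distinct $x,y\in\Sone$, we have $f(x)=f(y)$ if and only if $x\sim y$ and $x,y\in N$. Two distinct cells can meet only at points of $f(N)$.
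\item Near each $x\in\Sone\setminus N$, the map $f$ is smooth up to the boundary with positive Jacobian. The point $f(x)$ has a neighborhood contained in the union of $f(\D)$ and one cell.
\item The images of equivalent points lie in a common cell. For each cell $B$, the following relation is a lamination of $\partial B$: $p\sim_Bq$ if $p=q$, or if $p=f(x)$ and $q=f(y)$ with $x\sim y$.
\end{enumerate}
\end{definition}

Parts of $\partial B$ may lie outside $f(\Sone)$. The points of these parts, and the images of nodes, are simple points of $\sim_B$. If $f$ is conformal on a neighborhood of $\overline\D$ and $f(0)=\infty$, then $f$ defines a configuration with no nodes and with the single cell $\C_\infty\setminus f(\D)$.

A configuration $(f',N',\B')$ is a \emph{refinement} of $(f,N,\B)$ if $N\subset N'$, $f'=f$ on $N\cup\{|z|\leq r\}$, each cell of $\B'$ lies in a cell of $\B$, and
\begin{equation}\label{eq:confined}
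f(x)\in B\iff f'(x)\in B\qquad\text{for all } x\in\Sone,\ B\in\B.
\end{equation}
By (C2), the forward implication in \eqref{eq:confined} implies the other one, and a refinement of a refinement is a refinement. We say that a refinement can be made \emph{at small cost} if for every $\eta>0$ it can be made with $K(f')\leq(1+\eta)K(f)$.

Both of our operations use the following modification. Let $A\subset\Sone\setminus N$ be a closed arc with $f(A)\subset\partial B$. Use the coordinate $z\mapsto e^{iz}$, so that $A$ becomes a real interval and $\D$ lies above it. By (C3), for small $\delta$ the map $f$ extends to a smooth embedding $g$ of the box $A\times[-\delta,\delta]$, with dilatation as close to $K(f)$ as we like. The part of the box below the real line is mapped into the interior of $B$.

Let $J\subset A$ be a short interval, translated to be $(-a,a)$. Let $\Psi$ be given by Proposition \ref{proposition:shape}, with its tube in $B$, and let $F$ be given by Proposition \ref{proposition:F}, rescaled to $J$. We define
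\begin{equation}\label{eq:finger}
f'=\Psi\circ F\ \text{ on the closed half-disk over } J,\qquad f'=f\ \text{ elsewhere}.
\end{equation}
The two definitions agree near the semicircle. The map $f'$ is again a quasiconformal embedding on $\D$, and $K(f')/K(f)$ is as close to $1$ as we like. It equals $f$ on $\{|z|\leq r\}$ if $J$ is short. The set $f'(\D)\setminus f(\D)$ is a subset of the tube, and we call it a \emph{finger}.

\subsection{Pushing}

\begin{proposition}\label{proposition:push}
Let $W$ be a crosscut of a cell $B$, let $P$ be one of its two pieces, and let $I=P\cap\partial B$. Let $O$ be a relatively open neighborhood of $W$ in $P$, and let $X\subset I\cap f(\Sone\setminus N)$ be compact. Given $\eta>0$, there is a relatively open set $V\subset I$ containing $X\cap f(E)$ with the following property.

For every compact $R\subset V$ there is a refinement, with the same nodes and with $K(f')\leq(1+\eta)K(f)$, that is obtained by removing finitely many fingers from $P\setminus W$. It replaces $B$ by a single cell $\widetilde B$ and $P$ by a piece $\widetilde P\subset P$. If $h\colon\partial B\to\partial\widetilde B$ is the homeomorphism that equals $f'\circ f^{-1}$ on the modified arcs and the identity elsewhere, then $W\cup h(R)$ is contained in a continuum in $O\cap\widetilde P$.
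\end{proposition}

\begin{proof}
Choose a closed arc $I_0$ in the interior of $I$, with endpoints outside $f(E)$, such that $I\setminus I_0\subset O$. Cover $X\cap I_0$ by finitely many disjoint arcs $f(A)\subset I_0$, where each $A\subset\Sone\setminus N$ is a closed arc with endpoints outside $E$. Take boxes over the arcs $A$ so thin that their images are disjoint, miss $W$, and have their lower halves in $P$. Using points outside $E$, divide the arcs $A$ into finitely many intervals $J$ that are short enough for Proposition \ref{proposition:shape}.

For each $J$, take the image under $g$ of the vertical segment that goes down from the center of $J$ to the bottom of the box. Continue it through the interior of $P$, outside the images of the boxes, until it reaches $W$. These arcs can be chosen pairwise disjoint, and smooth except at their endpoints on $W$. Split each one at an interior point $e_J$ into an initial part $\gamma_J$ and a short \emph{tail} contained in $O$.

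Apply Proposition \ref{proposition:shape} to each $\gamma_J$. If $\kappa$ is small, the resulting tubes lie in $P\setminus W$, have disjoint interiors, and miss all the tails. Since $e_J\in O$, there is $L_J$ such that $\Psi_J(z)\in O$ whenever $\im z\leq-L_J$. Let $V_J\subset J$ be the open set that Proposition \ref{proposition:F}(i) gives for $E\cap J$ and this depth. Put
\[
V=(I\setminus I_0)\cup\bigcup_Jf(V_J).
\]
This set contains $X\cap f(E)$, because no endpoint of an interval $J$ is in $E$.

Let $R\subset V$ be compact. Then $R_J=J\cap f^{-1}(R)$ is a compact subset of $V_J$. Take the corresponding map $F_J$ and perform \eqref{eq:finger} on every $J$. This replaces each $f(J)$ by a smooth arc, the image of a graph under $\Psi_J$. So $B$ is replaced by a Jordan region $\widetilde B$, and (C1)--(C4) still hold.

For $x\in R_J$, the vertical ray going down from $F_J(x)$ lies under the graph and at depth at least $L_J$. Its image under $\Psi_J$ therefore joins $f'(x)$ to $e_J$ within $O\cap\widetilde P$. The union of all these images, the tails, $W$, and the closure of $R\setminus I_0$ together with the subarcs of $I\setminus I_0$ that join it to $W$, is the required continuum.
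\end{proof}

\subsection{Cutting}

\begin{proposition}\label{proposition:cut}
Let $B$ be a cell and let $\Lambda\colon\overline\D\to B$ be a homeomorphism. Consider a cutting family for the lamination $\Lambda^{-1}(\sim_B)$ that avoids $\Lambda^{-1}(f(N))$, and let $\Delta_1,\dots,\Delta_m$ be its faces. At small cost, there is a refinement that replaces $B$ by cells $B_1,\dots,B_m$ and leaves the other cells unchanged, such that:
\begin{enumerate}[label=(\roman*)]
	\item if $x\in\Sone$ and $f(x)\in B$, then $f'(x)\in B_j$ if and only if $f(x)\in\Lambda(\Delta_j)$;
	\item there are homeomorphisms $\Lambda(\Delta_j)\to B_j$ that are as close to the identity as we like.
\end{enumerate}
\end{proposition}

\begin{proof}
First consider a cutting set made of simple vertices of a gap. We discard the interior of the image under $\Lambda$ of its convex hull, and we do not change $f$. The two regions adjacent to a vertex touch at its image. If that image is $f(x)$, then $x$ is a simple point, and we add $x$ to $N$. If the image is not in $f(\Sone)$, we trim a tiny neighborhood of it from the two regions, so that they no longer touch there.

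Next consider a cutting set with two points. It corresponds to a class $\{x,y\}$ disjoint from $N$. The image of its chord is a crosscut from $f(x)$ to $f(y)$, and $\partial B$ is smooth near both points. Approximate this crosscut uniformly by a smooth crosscut $\gamma$ that starts with the image under $g$ of a short vertical segment below $x$ and meets $\partial B$ transversally at $f(y)$. Let $J$ be a very short interval centered at $x$. Perform \eqref{eq:finger} with the tube along $\gamma$ and with the map $F$ of Proposition \ref{proposition:F}(ii). For small $\kappa$ the tube stays in $B$ and meets $\partial B$ only along $f(\overline J)$. The map $f'$ extends continuously by $f'(x)=f(y)$, and we add $x$ and $y$ to $N$.

The finger divides $B$ into two Jordan regions that touch only at $f(y)$. Since $\im F$ is monotone on each half of $J$, the two sides of the finger are uniformly close to $\gamma$ as parametrized curves.

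These modifications can be made in disjoint places for all the cutting sets. Each face $\Delta_j$ then gives a Jordan region $B_j\subset B$, and (i) holds. The boundary of $B_j$ is uniformly close to that of $\Lambda(\Delta_j)$, so Rad\'o's theorem gives (ii). Conditions (C1)--(C3) hold by construction. Every class that does not meet a cutting set lies in one face, and the cyclic order of its points relative to the other classes of that face is unchanged. This gives (C4).
\end{proof}

\section{Shrinking the cells}\label{section:shrinking}

We now show that the cells can be made small. Pushing may pull close pairs apart, but only inside a single piece of a system of walls, where this has no effect on the number of walls. That is why we count walls and do not estimate distances between equivalent points.

\begin{proposition}[Removing a wall]\label{proposition:wall}
Suppose that a cell $B$ has a system of $k\geq2$ walls for $(\tau,\eps)$. At small cost, there is a refinement that replaces $B$ by finitely many cells, each of which has a system of at most $k-1$ walls for $(\tau,\eps)$, and leaves the other cells unchanged.
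\end{proposition}

\begin{proof}
The tree of pieces has at least three vertices. Take two of its terminal vertices $P$ and $P'$. They are cut off by different walls $W$ and $W'$, so the closed arcs $I=P\cap\partial B$ and $I'=P'\cap\partial B$ are disjoint. Let $Q$ be the piece on the other side of $W$, and let $T$ be an open interval of length less than $\eps$ that contains $\tau(Q)$. Then $O=P\cap\tau^{-1}(T)$ is a neighborhood of $W$ in $P$. Define $Q'$, $T'$ and $O'$ in the same way from $W'$.

\smallskip
\emph{Step 1: pushing one end of every pair.} The set
\[
\mathcal P=\{(p,p')\in I\times I'\colon p\sim_Bp'\}
\]
is compact. Its projections $X\subset I$ and $X'\subset I'$ consist of multiple points of $\sim_B$, so they lie in $f(\Sone\setminus N)$. Proposition \ref{proposition:push} gives open sets $V\subset I$ and $V'\subset I'$. By \eqref{eq:logsingular}, every $(p,p')\in\mathcal P$ has a coordinate in $f(E)$, and therefore $p\in V$ or $p'\in V'$. By compactness there are compact sets $R\subset V$ and $R'\subset V'$ such that
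\begin{equation}\label{eq:oneend}
(p,p')\in\mathcal P\quad\Longrightarrow\quad p\in R\ \text{ or }\ p'\in R'.
\end{equation}
Push $R$ and $R'$. The two modifications take place in different pieces and on different arcs, so they do not interfere. We obtain a cell $\widetilde B$ with the same walls, with terminal pieces $\widetilde P\subset P$ and $\widetilde P'\subset P'$, and a homeomorphism $h\colon\partial B\to\partial\widetilde B$ that carries $\sim_B$ to $\sim_{\widetilde B}$.

\smallskip
\emph{Step 2: isolating what was not pushed.} There is a continuum in $\widetilde P\cap\tau^{-1}(T)$ that contains $W\cup h(R)$. By Lemma \ref{lemma:walls}(ii), it lies in a piece $Y\subset\widetilde P$ with $\tau(Y)\subset T$, bounded in $\widetilde P$ by finitely many crosscuts $U_1,\dots,U_n$ that miss the continuum. Each $U_j$ cuts off from $\widetilde P$ a region that does not contain $Y$. This region meets $\partial\widetilde B$ in a closed arc contained in $h(I\setminus R)$. Let $C$ be the union of these arcs.

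Define $Y'$, the crosscuts $U'_j$, and $C'\subset h(I'\setminus R')$ in the same way. By \eqref{eq:oneend}, no class of $\sim_{\widetilde B}$ meets both $C$ and $C'$.

\smallskip
\emph{Step 3: cutting.} The walls and the crosscuts $U_j$, $U_j'$ are pairwise disjoint. Choose a homeomorphism $\Lambda\colon\overline\D\to\widetilde B$ that makes all of them straight, and use it to identify $\widetilde B$ with $\overline\D$. By Lemma \ref{lemma:separation} there is a cutting family such that no face meets both $C$ and $C'$. We choose it to avoid the images of the nodes and the endpoints of the walls.

Let $\Delta$ be a face, and suppose that it misses $C$. The other case is symmetric. Since $\Delta$ is the convex hull of its points on the circle, it misses every region cut off by a chord $U_j$. Hence
\begin{equation}\label{eq:merge}
\Delta\cap(\widetilde P\cup Q)\subset Y\cup Q\subset\tau^{-1}(T).
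\end{equation}
By convexity, each wall either misses $\Delta$ or meets it in a single crosscut. Consider the crosscuts that come from the walls other than $W$. There are at most $k-1$ of them. Each of their pieces is contained either in $\Delta\cap(\widetilde P\cup Q)$ or in one of the original pieces. By \eqref{eq:merge}, they form a system of walls for $(\tau,\eps)$ in $\Delta$.

Now apply Proposition \ref{proposition:cut}. By part (ii), the new cells inherit these systems of walls.
\end{proof}

\begin{corollary}\label{corollary:small}
For every $\eps>0$, every configuration has a refinement, at small cost, in which all the cells have diameter less than $4\eps$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:walls}(i), each cell has a system of walls for $(\re,\eps)$. After finitely many applications of Proposition \ref{proposition:wall}, each cell has a system with at most one wall. Its projection to the real axis then has diameter less than $2\eps$. Repeat the process with $\im$. The real projections stay small, because new cells lie in old ones. Making the $j$-th application with a factor at most $(1+\eta)^{2^{-j}}$ in the dilatation keeps the total cost small.
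\end{proof}

We also need to keep inequivalent points apart. A configuration \emph{separates} two closed arcs $A,A'\subset\Sone$ if no cell meets both $f(A)$ and $f(A')$. By \eqref{eq:confined}, this property passes to refinements.

\begin{corollary}\label{corollary:apart}
If no class meets both of the closed arcs $A$ and $A'$, then every configuration has a refinement, at small cost, that separates them.
\end{corollary}

\begin{proof}
Treat the cells $B$ one at a time. No class of $\sim_B$ meets both $B\cap f(A)$ and $B\cap f(A')$. Apply Lemma \ref{lemma:separation} to these two sets, with any homeomorphism $\Lambda$, and then Proposition \ref{proposition:cut}(i).
\end{proof}

\section{Log-singular laminations are conformal}\label{section:proof}

We begin with the easier half of Theorem \ref{theorem:main}.

\begin{lemma}\label{lemma:easy}
A flexible lamination is log-singular.
\end{lemma}

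\begin{proof}
Let $\varphi$ be one of the two conformal maps $z\pm1/z$, and let $f_n$ be solutions that converge to $\varphi$ locally uniformly. The complement of $\varphi(\D)$ is a segment. Writing $|\cdot|$ for spherical area, we have
\[
\limsup_{n\to\infty}\big|f_n(\D\setminus t\D)\big|\leq\big|\C_\infty\setminus\varphi(t\D)\big|\longrightarrow0\qquad\text{as }t\to1.
\]
Regard $\C_\infty$ as a sphere in $\R^3$. The Dirichlet energy of a conformal map on a set is twice the area of the image. So the estimate above, together with the convergence on compact sets, shows that $f_n\to\varphi$ in $W^{1,2}(\D,\R^3)$. By Proposition \ref{proposition:capacity}(v), a subsequence converges to $\varphi$ on $\Sone$ outside a Borel set $E_\pm$ of zero capacity.

Suppose that $x\sim y$, $x\neq y$, and that neither point is in $E_+\cup E_-$. Then $\varphi(x)=\varphi(y)$ for both choices of $\varphi$. This gives $xy=1$ and $xy=-1$, which is impossible. Hence \eqref{eq:logsingular} holds with $E=E_+\cup E_-$.
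\end{proof}

The other half is the following statement.

\begin{theorem}\label{theorem:existence}
Let $\sim$ be a log-singular lamination and let $\varphi\colon\D\to\C_\infty$ be conformal. For every $r<1$ there are solutions that are arbitrarily close to $\varphi$ on $\{|z|\leq r\}$ in the spherical metric.
\end{theorem}

\begin{proof}
We may assume that $r>0$ and, after a rotation of the sphere, that $\varphi(0)=\infty$. Let $f_0(z)=\varphi(tz)$ with $t<1$ close to $1$, and start with the configuration whose only cell is $\C_\infty\setminus f_0(\D)$. Fix $\eta>0$. Let $(A_n,A_n')$, $n\geq1$, list the pairs of closed arcs with rational angles as endpoints such that no class meets both arcs. Since the relation is closed, any two inequivalent points lie in $A_n$ and $A_n'$, respectively, for some $n$.

By Corollaries \ref{corollary:small} and \ref{corollary:apart}, there is a sequence of successive refinements $(f_n,N_n,\B_n)$ such that for $n\geq1$:
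\begin{enumerate}[label=(\alph*)]
	\item $K(f_n)\leq1+\eta$;
	\item every cell of $\B_n$ has diameter less than $2^{-n}$;
	\item $(f_n,N_n,\B_n)$ separates $A_n$ and $A_n'$.
\end{enumerate}
By (b) and \eqref{eq:confined}, the maps $f_n$ converge uniformly on $\Sone$ to a continuous map $f_\infty$. Moreover, every cell of $\B_n$ that contains $f_n(x)$ also contains $f_\infty(x)$.

\smallskip
\emph{The map $f_\infty$ induces the lamination.} If $x\sim y$, then $f_n(x)$ and $f_n(y)$ lie in a common cell for every $n$, so $f_\infty(x)=f_\infty(y)$.

Conversely, suppose that $x\not\sim y$ and $f_\infty(x)=f_\infty(y)=w$. By (c), for some $n$ the points $f_n(x)$ and $f_n(y)$ lie in different cells of $\B_n$. Both cells contain $w$. By (C2), $w=f_n(v)$ for a node $v$, and then $f_m(v)=w$ for all $m\geq n$. At least one of $x,y$ is not equivalent to $v$, say $x$. By (c) again, for large $m$ no cell of $\B_m$ contains both $f_m(x)$ and $f_m(v)$. But a cell that contains $f_m(x)$ contains $f_\infty(x)=w=f_m(v)$. This is a contradiction.

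\smallskip
\emph{Removing the dilatation.} Let $H_n$ be a $(1+\eta)$-quasiconformal homeomorphism of $\C_\infty$, fixing $0,1,\infty$, such that $g_n=H_n\circ f_n$ is conformal on $\D$. Passing to a subsequence, $H_n$ converges uniformly to a $(1+\eta)$-quasiconformal homeomorphism $H$. Then $g_n\to H\circ f_\infty$ uniformly on $\Sone$.

The functions $zg_n(z)$ are holomorphic on $\D$ and continuous on $\overline\D$. By the maximum principle they converge uniformly on $\overline\D$. So $g_n$ converges to a map $f$ that is meromorphic on $\D$ and continuous on $\overline\D$. On $\{|z|\leq r\}$ we have $f=H\circ f_0$. In particular $f$ is not constant, and by Hurwitz's theorem it is conformal. On $\Sone$ we have $f=H\circ f_\infty$, so $f$ is a solution.

Finally, $H$ tends to the identity as $\eta\to0$, and $f_0$ tends to $\varphi$ on $\{|z|\leq r\}$ as $t\to1$.
\end{proof}

Lemma \ref{lemma:easy} and Theorem \ref{theorem:existence} together prove Theorem \ref{theorem:main}.

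\section{Zero capacity and generic laminations}\label{section:corollaries}

\begin{proof}[Proof of Corollary \ref{corollary:gupta}]
If $\capacity(E)=0$ and all the multiple points lie in $E$, then \eqref{eq:logsingular} holds and Theorem \ref{theorem:main} applies. If $\capacity(E)>0$, take a compact subset of $E$ with positive capacity, and consider the lamination that has this set as its only nontrivial class. It is not conformal, by Proposition \ref{proposition:capacity}(iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:countable}]
The condition is necessary by Proposition \ref{proposition:capacity}(iv). If it holds, the multiple points have zero capacity by Proposition \ref{proposition:capacity}(ii), and Corollary \ref{corollary:gupta} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:generic}]
The orientation-preserving circle homeomorphisms form a Polish group under uniform convergence. Let
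\[
\mathcal P_n=\{(x,y)\colon x\sim y,\ |x-y|\geq1/n\}.
\]
Let $\mathcal U_n$ be the set of those $h$ for which there is a compact set $R\subset\Sone$ that contains a coordinate of every pair in $\mathcal P_n$ and satisfies $\capacity(h(R))<2e^{-n^2}$. This set is open by Proposition \ref{proposition:capacity}(i).

To see that it is dense, fix $h$ and $\eps>0$. The classes are nowhere dense. So there is a finite set $S$ of pairwise inequivalent points such that the components of $\Sone\setminus h(S)$ are shorter than $\eps$. Since $\mathcal P_n$ is compact and misses $S\times S$, there is an open neighborhood $U$ of $S$ such that $\mathcal P_n$ misses $U\times U$. Put $R=\Sone\setminus U$. Compose $h$ with a homeomorphism that fixes $h(S)$ and squeezes the part of $h(R)$ in each component of $\Sone\setminus h(S)$ into a very short arc. The result belongs to $\mathcal U_n$ and is within $\eps$ of $h$.

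Now let $h\in\bigcap_n\mathcal U_n$, with corresponding sets $R_n$. By Proposition \ref{proposition:capacity}(ii), the set $E=\limsup_nh(R_n)$ has zero capacity. If $x\sim y$ and $x\neq y$, then $(x,y)\in\mathcal P_n$ for all large $n$, so $h(x)$ or $h(y)$ lies in $E$. Thus the image of the lamination under $h$ is log-singular, and it is flexible by Theorem \ref{theorem:main}.
\end{proof}

\end{document}
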